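\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cL}{\mathcal L}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the torsion formula]{A short proof of the torsion formula\\ for equivariant multiplicities}
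\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gui, Guo and Lin proved the conjecture of Juteau and Williamson that relates the numerator of the equivariant multiplicity at a rationally smooth attractive fixed point to the torsion in the cohomology of its link. We give a short proof of their theorem under the same hypotheses. Filtering the link by the directions of the torus weights and counting dimensions, we obtain a bidiagonal presentation of equivariant Borel--Moore homology, from which the torsion can be read off. The proof needs no resolution of singularities, equivariant formality theorem or Cohen--Macaulay theory, and its application to Schubert varieties needs no parity sheaves.
\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $p$. An irreducible complex variety $X$ of dimension $n$ is called \emph{$p$-smooth} if, for every $z\in X$, the local cohomology $H^\bullet(X,X\setminus\{z\};\Fp)$ is one-dimensional and lies in degree $2n$. The same condition over $\Q$ or $\Z$ defines \emph{rationally smooth} and \emph{$\Z$-smooth} varieties.

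At a fixed point of a torus action, these properties are reflected in the equivariant multiplicity. For rational smoothness this is due to Kumar \cite{Kumar}, Arabia \cite{Arabia} and Brion \cite{Brion98}. Juteau and Williamson \cite{JW} treated $p$-smoothness. They also conjectured that the numerator of the multiplicity is the order of the torsion in the cohomology of the link; see \cite[Conjecture~1.5]{JW} and the paragraph following it. Gui, Guo and Lin \cite{GGL} recently proved the conjecture. The purpose of this paper is to give a simpler proof.

Let $T$ be a complex torus of rank $r$ with character lattice $\Lambda$, placed in degree two. Let $X$ be an irreducible affine $T$-variety of dimension $n$. A fixed point $x$ is \emph{attractive} if some cocharacter $\lambda$ satisfies $\lim_{\tau\to0}\lambda(\tau)z=x$ for all $z\in X$. When $X$ is rationally smooth, the equivariant multiplicity at such a point can be written as
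\begin{equation}\label{eq:mult}
 e_xX=\frac d\pi ,
\end{equation}
where $d$ is a nonzero integer, $\pi$ is a product of $n$ nonzero characters, and $d$ and $\pi$ are coprime in $\Sym_\Z\Lambda$ \cite[Section~6]{JW}. The main theorem is the following.

\begin{theorem}[{\cite[Theorem~1.1]{GGL}}]\label{thm:main}
Let $x$ be an attractive fixed point of a rationally smooth irreducible affine $T$-variety $X$ of dimension $n>0$, and put $U=X\setminus\{x\}$. If $U$ is $p$-smooth and $H_T^\bullet(U;\Z)$ has no $p$-torsion, then
\begin{equation}\label{eq:groups}
 H^j(U;\Zp)\cong
 \begin{cases}
 \Zp & \text{if } j=0 \text{ or } j=2n-1,\\
 \Zp/(p^{a_i}) & \text{if } j=2i \text{ and } 1\le i<n,\\
 0&\text{otherwise},
 \end{cases}
\end{equation}
for integers $a_i\ge0$ with $a_1+\dots+a_{n-1}=v_p(d)$. In particular, the torsion of $H^\bullet(U;\Zp)$ has order $p^{v_p(d)}$.
\end{theorem}

Here $\Zp$ is the ring of $p$-adic integers and $v_p$ is its valuation. Letting $p$ vary gives the integral statement.

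\begin{corollary}[{\cite[Corollary~1.2]{GGL}}]\label{cor:integral}
Let $X$ and $x$ be as above. If $U$ is $\Z$-smooth and $H_T^\bullet(U;\Z)$ is free over $\Z$, then the torsion of $H^\bullet(U;\Z)$ has order $|d|$. For $0<j<2n-1$, the group $H^j(U;\Z)$ is finite cyclic if $j$ is even and zero if $j$ is odd.
\end{corollary}

The original conjecture concerns Schubert varieties. Let $\mathbf G\supset\mathbf B\supset T$ be a complex semisimple group of adjoint type, a Borel subgroup and a maximal torus. For $v\le w$ in the Weyl group, let $N$ be the standard affine slice in the Schubert variety $X_w\subset\mathbf G/\mathbf B$, transverse to the cell $C_v$ at its fixed point $x_v$. If $N$ is rationally smooth, let $f_{v,w}>0$ be the reduced numerator of $e_{x_v}X_w$.

\begin{theorem}[{\cite[Theorem~1.3]{GGL}}]\label{thm:schubert}
Let $N$ be rationally smooth of dimension $n$, and put $U=N\setminus\{x_v\}$. If $U$ is $p$-smooth, then the torsion of $H^\bullet(U;\Zp)$ has order $p^{v_p(f_{v,w})}$, and \eqref{eq:groups} holds when $n>0$. If $U$ is $\Z$-smooth, then the torsion of $H^\bullet(U;\Z)$ has order $f_{v,w}$.
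\end{theorem}

We derive these results from an explicit presentation.

\begin{theorem}\label{thm:presentation}
Under the hypotheses of Theorem~\ref{thm:main}, the equivariant Borel--Moore homology of $X$ over $\Zp$ is generated, as an $H_T^\bullet(\pt;\Zp)$-module, by classes $b_0,\dots,b_n$ with defining relations
\begin{equation}\label{eq:relations}
 \theta_i\,b_{i-1}=c_i\,b_i\qquad(1\le i\le n).
\end{equation}
The class $b_i$ has homological degree $2n-2i$, with $b_0$ the fundamental class and $b_n$ the class of $x$. The $\theta_i$ are primitive characters, and the $c_i\in\Zp$ satisfy $v_p(c_1\cdots c_n)=v_p(d)$.
\end{theorem}

The proof in \cite{GGL} first shows that $H_T^\bullet(U;\Fp)$ is Cohen--Macaulay. That step uses equivariant resolution of singularities, the motivic Bia\l ynicki-Birula decomposition, the formality theorem of Bai and Pomerleano, and a theorem of Hausel and Rodriguez-Villegas on semiprojective varieties. The module is then specialized to a generic line over an unramified extension of $\Zp$. Both steps can be avoided by working on $X$ itself. Rational smoothness bounds the dimensions of the attracting and repelling sets of suitable cocharacters. These bounds force the cohomology of each piece of the link into its own range of degrees, and the pieces then fit together for degree reasons. For Schubert slices the same argument proves the equivariant torsion-freeness, which \cite{GGL} takes from the work of Fiebig and Williamson on parity sheaves \cite{FW}. The auxiliary result \cite[Theorem~1.4]{GGL}, which does not assume rational smoothness at $x$, is neither used nor reproved here.

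Several ingredients come from earlier work. Lemma~\ref{lem:sequence} is due to Juteau and Williamson \cite[Section~6]{JW}. The dimension count in Lemma~\ref{lem:dim} adapts an argument of Brion \cite[Theorem~18]{Brion98}, \cite[Theorem~1.4]{Brion99}; see also \cite[Section~2.4]{Gonzales}. Using two opposite dimension bounds to confine cohomology to one degree is an idea of Mirkovi\'c and Vilonen \cite[Section~3]{MV}. In Lemma~\ref{lem:fiber} we carry it out with an isolating block in the style of Conley \cite{Conley}, in place of Braden's hyperbolic localization theorem \cite{Braden}. Our filtration is of Bia\l ynicki-Birula type \cite{BB}, and its Morse--Bott analogue for $K$-contact manifolds, with real coefficients, appears in \cite{GNT}. Finally, the restriction of \eqref{eq:relations} to a generic line occurs in \cite[Section~4]{GGL}, and our last step, from $X$ to $U$, is the same as theirs. No result of \cite{GGL} is assumed.

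Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:filtration} constructs the filtration and contains the geometry of the proof. Theorem~\ref{thm:presentation} is proved in Section~\ref{sec:presentation}, Theorem~\ref{thm:main} and Corollary~\ref{cor:integral} in Section~\ref{sec:ordinary}, and Theorem~\ref{thm:schubert} in Section~\ref{sec:schubert}.

\section{Equivariant cohomology and the link}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:ordinary}, $X$ is a rationally smooth irreducible affine $T$-variety of dimension $n>0$, contracted to $x$ by a cocharacter $\lambda$, and $U=X\setminus\{x\}$ is $p$-smooth. Torsion-freeness is assumed only where stated. Coefficients are in $R=\Zp$ unless indicated, and $S=H_T^\bullet(\pt)=\Sym_R(\Lambda\otimes R)$. We use equivariant sheaves as in \cite{BL}, and write $M[a]^j=M^{j+a}$.

\subsection{The link}
Embed $X$ as a closed $T$-stable subvariety of a representation $V$ on which $\lambda$ has positive weights, so that $x=0$. Choose a Hermitian norm on $V$ for which the weight spaces are orthogonal. It is invariant under the maximal compact subgroup $K\subset T$. The \emph{link} is the compact semialgebraic set
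\[
 L=\{z\in X:|z|=1\},
\]
of real dimension $2n-1$. For $z\ne0$ and real $\tau>0$, the norm $|\lambda(\tau)z|$ increases strictly from $0$ to $\infty$. Thus $X$ is the open cone on $L$, and $U\cong L\times\R_{>0}$ as $K$-spaces. It follows that $H_0^{\BM}(X)=0$, and that $H^\bullet(U)=H^\bullet(L)$ and $H_T^\bullet(U)=H_K^\bullet(L)$. These cohomology groups are finitely generated in each degree and commute with flat change of coefficients.

\subsection{The equivariant multiplicity}
Let $\omega_X$ be the dualizing complex, and put
\[
 A=H_T^\bullet(U),\qquad B=H_T^\bullet(X;\omega_X)[-2n].
\]
So $B$ is equivariant Borel--Moore homology, graded by real codimension. It contains the fundamental class $\mu\in B^0$ and the point class $[x]\in B^{2n}$. By definition, $\mu=e_xX\cdot[x]$ over the fraction field of $S$ \cite[Section~4]{JW}. The module $A$ is $R$-torsion-free exactly when $H_T^\bullet(U;\Z)$ has no $p$-torsion.

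\begin{lemma}\label{lem:sequence}
There is an exact sequence of graded $S$-modules
\begin{equation}\label{eq:sequence}
 0\longrightarrow S[-2n]\xrightarrow{\,1\mapsto[x]\,}B\xrightarrow{\,\mu\mapsto1\,}A\longrightarrow0,
\end{equation}
and $A\otimes\Qp=(S\otimes\Qp)/(\pi)$. If $A$ is $R$-torsion-free, then $\pi\mu=d[x]$ in $B$, and $\pi\notin pS$.
\end{lemma}

\begin{proof}
As $U$ is $p$-smooth, the fundamental class identifies $\omega_U$ with $R_U[2n]$. The maps in \eqref{eq:sequence} therefore belong to the long exact sequence for $\{x\}\subset X\supset U$. Since $X$ is rationally smooth and equivariantly contractible, $B\otimes\Qp$ is free over $S\otimes\Qp$ with basis $\mu$, and in this module $[x]=(\pi/d)\mu$. Hence $S[-2n]\to B$ is injective. This gives \eqref{eq:sequence} and the formula for $A\otimes\Qp$.

If $A$ is $R$-torsion-free, so is $B$, and hence $\pi\mu=d[x]$ holds in $B$. Suppose that $\pi=p\pi'$. The image of $\pi'\mu$ in $A$ is killed by $p$, so it is zero. Thus $\pi'\mu=d'[x]$ for some $d'\in R$, and $d=pd'$. This contradicts the coprimality of $d$ and $\pi$.
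\end{proof}

In the next section, torsion-freeness enters only through the following condition:
\begin{equation}\tag{$*$}\label{eq:star}
 \text{$p\nmid|\pi_0(T_y)|$ for the stabilizer $T_y$ of every point $y$ with $\dim Ty=1$.}
\end{equation}

\begin{lemma}\label{lem:stabilizer}
If $A$ is $R$-torsion-free, then \eqref{eq:star} holds.
\end{lemma}

\begin{proof}
Write $T_y=\ker(e\eta)$, with $\eta\in\Lambda$ primitive and $e=|\pi_0(T_y)|$. By Lemma~\ref{lem:sequence}, $\pi$ is zero in $A$, hence in $H_T^\bullet(Ty)=S/(e\eta)$. Since $\pi\notin pS$, we get $p\nmid e$.
\end{proof}

\section{A filtration of equivariant cohomology}\label{sec:filtration}

\subsection{Weight directions and dimension bounds}
Let $\eta_1,\dots,\eta_k$ be the distinct primitive characters on the rays spanned by the weights of $V$. Write $V=V_1\oplus\dots\oplus V_k$, where the weights of $V_s$ are positive multiples of $\eta_s$, and write $z=z_1+\dots+z_k$ accordingly. The symbols $V_{<s}$, $V_{\ge s}$, $z_{<s}$, and so on, denote partial sums. A subscript of this kind on $X$ or $L$ means intersection with the corresponding subspace. For example, $X_s=X\cap V_s$ and $L_{\le s}=L\cap V_{\le s}$.

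Choose a cocharacter $\nu$ for which the slopes $\langle\nu,\eta_s\rangle/\langle\lambda,\eta_s\rangle$ are distinct, and number the $\eta_s$ by increasing slope. The cocharacter
\[
 \lambda_s=\langle\lambda,\eta_s\rangle\,\nu-\langle\nu,\eta_s\rangle\,\lambda
\]
has negative weights on $V_{<s}$, acts trivially on $V_s$, and has positive weights on $V_{>s}$. Taking limits under these cocharacters shows that
\begin{equation}\label{eq:extreme}
 \text{the first and the last nonzero component of any $z\in U$ lie in $X$.}
\end{equation}
Put $m_s=\dim X_s$ and $n_s=m_1+\dots+m_s$, with $n_0=0$. The torus acts on $X_s$ through $\eta_s\colon T\to\C^\times$ with positive weights, so
\[
 Z_s=(X_s\setminus\{0\})/T=L_s/K
\]
is a projective variety of dimension $m_s-1$, empty if $m_s=0$. For $y\in X_s$, let
\[
 F_y=X\cap(y+V_{<s}).
\]
The cocharacter $\lambda_s^{-1}$ contracts $F_y$ to $y$.

\begin{lemma}\label{lem:dim}
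We have $n_k=n$. Moreover, $\dim X_{\ge s}\le n-n_{s-1}$, and $\dim F_y\le n_{s-1}$ for all $y\in X_s$.
\end{lemma}

\begin{proof}
Splitting $T\cong\ker\eta_s\times\C^\times$ gives
\[
 H_T^\bullet(X_s\setminus\{0\};\Qp)=H^\bullet_{\ker\eta_s}(\pt;\Qp)\otimes H^\bullet(Z_s;\Qp).
\]
Here $\eta_s$ maps to a nonzero multiple of an ample class on $Z_s$. The kernel of the map from $S\otimes\Qp$ to this ring is therefore $(\eta_s^{m_s})$. By Lemma~\ref{lem:sequence} the kernel contains $\pi$. As the $\eta_s$ are pairwise nonproportional, $\prod_s\eta_s^{m_s}$ divides $\pi$, and so $n_k\le n$.

By graded Noether normalization, for each $t$ there are $m_t$ polynomials on $V_t$ whose common zero set in $X_t$ is $\{0\}$. Regard them as functions of $z\in V$ through $z_t$. By \eqref{eq:extreme}, the $n_{s-1}$ polynomials with $t<s$ have common zero set $X_{\ge s}$ in $X$, and hence $\{y\}$ in $F_y$. For the same reason, the other $n_k-n_{s-1}$ polynomials have common zero set $\{0\}$ in $X_{\ge s}$. Every irreducible component of $F_y$ contains $y$, and every irreducible component of $X_{\ge s}$ contains $0$, because of the contracting actions. Krull's height theorem now gives $\dim F_y\le n_{s-1}$ and $\dim X_{\ge s}\le n_k-n_{s-1}$. For $s=1$ the latter says $n\le n_k$.
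\end{proof}

\subsection{Cohomology of the fibers}
If $U$ were smooth, $F_y$ would be an affine space for $y\neq0$. The following substitute is enough.

\begin{lemma}\label{lem:fiber}
For $y\in L_s$, the module $H_c^j(F_y)$ is zero for $j\ne2n_{s-1}$ and free for $j=2n_{s-1}$.
\end{lemma}

\begin{proof}
For $j\ge2n_{s-1}$ this follows from $\dim F_y\le n_{s-1}$; in degree $2n_{s-1}$ there is a basis indexed by the components of dimension $n_{s-1}$.

Let $j<2n_{s-1}$. For $0<\eps<1$, define subsets of $U$ by
\[
 D_\eps=\{z\in X:\ |z_{<s}|\le1,\ |z_s-y|<\eps,\ |z_{>s}|<\eps\},\qquad
 E_\eps=\{z\in D_\eps:\ |z_{<s}|=1\}.
\]
As the real parameter $\tau$ decreases from $1$ to $0$, the action of $\lambda_s(\tau)$ fixes $z_s$ and shrinks $z_{>s}$. If $z_{<s}\ne0$, it also increases $|z_{<s}|$ strictly and without bound. Stopping when $|z_{<s}|=1$ gives a deformation retraction of $D_\eps\setminus X_{\ge s}$ onto $E_\eps$.

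The set $O=D_\eps\setminus E_\eps$ is open in $U$, so $\omega_O\cong R_O[2n]$. The retraction, excision and duality give
\[
 H^j(D_\eps,E_\eps)\cong H^j(D_\eps,D_\eps\setminus X_{\ge s})\cong H^j(O,O\setminus X_{\ge s})\cong H^{\BM}_{2n-j}(O\cap X_{\ge s}).
\]
The last group is zero, since $2n-j>2\dim X_{\ge s}$ by Lemma~\ref{lem:dim}.

Now let $D=F_y\cap\{|z_{<s}|\le1\}$ and $E=F_y\cap\{|z_{<s}|=1\}$. These sets are compact. The $D_\eps$ form a neighborhood basis of $D$ in $X\cap\{|z_{<s}|\le1\}$, and the $E_\eps$ form one of $E$ in $X\cap\{|z_{<s}|=1\}$. By continuity of sheaf cohomology,
\[
 H_c^j(D\setminus E)=H^j(D,E)=\varinjlim_{\eps\to0}H^j(D_\eps,E_\eps)=0.
\]
Finally, rescaling along the orbits of $\lambda_s(\R_{>0})$ gives a homeomorphism $D\setminus E\cong F_y$.
\end{proof}

\subsection{The filtration}
Put $\theta_i=\eta_s$ for $n_{s-1}<i\le n_s$. By Lemma~\ref{lem:dim}, this defines $\theta_1,\dots,\theta_n$.

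\begin{proposition}\label{prop:filtration}
Assume \eqref{eq:star}. There are graded submodules $A=I_0\supset I_1\supset\dots\supset I_{2n}=0$ and ungraded $R$-modules $G_0,\dots,G_{2n-1}$ such that
\begin{equation}\label{eq:graded}
 I_j/I_{j+1}\cong G_j\otimes_R\bigl(S/(\theta_{\lfloor j/2\rfloor+1})\bigr)[-j].
\end{equation}
If $m_s\le1$ for all $s$, then the $G_j$, and hence $A$, are $R$-torsion-free.
\end{proposition}

\begin{proof}
We first compute $M_s=H_K^\bullet(L_{\le s},L_{<s})$. Moving along the orbits of $\lambda(\R_{>0})$ identifies the $K$-space $L_{\le s}\setminus L_{<s}$ with $Y=\{z\in X_{\le s}:|z_s|=1\}$. By \eqref{eq:extreme}, $z\mapsto z_s$ is a map $q\colon Y\to L_s$, and its fiber over $y$ is $F_y$. By base change and Lemma~\ref{lem:fiber}, $q_!R_Y=\cL[-2n_{s-1}]$, where $q_!$ is the derived functor and $\cL$ is a $K$-equivariant sheaf with free stalks. Since $L_{\le s}$ and $L_s$ are compact,
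\[
 M_s=H_{K,c}^\bullet(Y)=H_K^\bullet(L_s;\cL)[-2n_{s-1}].
\]

Split $K=K'\times S^1$ so that $\eta_s$ is the second projection. Then $S=S'[\eta_s]$ with $S'=H_{K'}^\bullet(\pt)$. The group $K'$ is connected and acts trivially on $L_s$, so it acts trivially on $\cL$. The K\"unneth formula gives an isomorphism of $S$-modules
\begin{equation}\label{eq:M}
 M_s\cong S'\otimes_RP_s[-2n_{s-1}],\qquad P_s=H_{S^1}^\bullet(L_s;\cL),
\end{equation}
where $\eta_s$ acts on the second factor. By \eqref{eq:star}, the stabilizer $\Gamma_y\subset S^1$ of each $y\in L_s$ has order prime to $p$, so $H^i(\Gamma_y;\cL_y)=0$ for $i>0$. These groups are the stalks of the higher direct images of $\cL$ under $ES^1\times_{S^1}L_s\to Z_s$. Hence $P_s$ is the cohomology of a sheaf on $Z_s$, and it vanishes outside degrees $0,\dots,2m_s-2$. Consequently,
\begin{equation}\label{eq:range}
 \text{$M_s$ is zero in degrees $<2n_{s-1}$ and is generated in degrees $\le2n_s-2$.}
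\end{equation}

We now show by induction on $s$ that $H_K^\bullet(L_{\le s})$ is generated over $S$ in degrees $\le2n_s-2$, and that
\begin{equation}\label{eq:short}
 0\longrightarrow M_s\longrightarrow H_K^\bullet(L_{\le s})\longrightarrow H_K^\bullet(L_{<s})\longrightarrow0
\end{equation}
is exact. The induction starts from $L_{<1}=\varnothing$. The connecting map $H_K^\bullet(L_{<s})\to M_s[1]$ is $S$-linear. By induction, it sends a set of generators into degrees $\le2n_{s-1}-1$ of $M_s$, where $M_s$ vanishes. So the connecting map is zero and \eqref{eq:short} is exact. The bound on generators then follows from \eqref{eq:range}.

Thus the kernels of the restrictions $A\to H_K^\bullet(L_{\le s})$ form a decreasing filtration of $A$ with quotients $M_1,\dots,M_k$. Refine it by the $S$-submodules $S'\otimes P_s^{\ge i}$ in \eqref{eq:M}. The character $\eta_s$ raises the degree in $P_s$, so it kills the successive quotients. We obtain \eqref{eq:graded}, with $G_j=P_s^{\,j-2n_{s-1}}$ for $2n_{s-1}\le j<2n_s$.

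If $m_s\le1$, then $P_s$ lies in degree zero. It consists of sections of $\cL$, so it is torsion-free. Each $S/(\theta_i)$ is free over $R$, and the last assertion follows.
\end{proof}

\section{The bidiagonal presentation}\label{sec:presentation}

From here until the end of Section~\ref{sec:ordinary}, assume also that $A$ is $R$-torsion-free. Rational cohomology then determines the modules $G_j$.

\begin{proof}[Proof of Theorem~\ref{thm:presentation}]
By Lemma~\ref{lem:stabilizer}, Proposition~\ref{prop:filtration} applies. By \eqref{eq:graded}, $I_{j+1}$ vanishes in degrees $\le j$. Hence $G_j\cong I_j\cap A^j$, which is finitely generated and torsion-free over $R$, and thus free. Computing the Hilbert series of $A\otimes\Qp$ from \eqref{eq:graded} and from Lemma~\ref{lem:sequence}, we find
\[
 \frac{\sum_j\rank(G_j)\,u^j}{(1-u^2)^{r-1}}=\frac{1-u^{2n}}{(1-u^2)^r}.
\]
So $G_j\cong R$ for even $j$, and $G_j=0$ for odd $j$.

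Let $J_i\subset B$ be the preimage of $I_{2i}$ under \eqref{eq:sequence}. Then
\[
 B=J_0\supset J_1\supset\dots\supset J_n=S\cdot[x],\qquad J_{i-1}/J_i\cong\bigl(S/(\theta_i)\bigr)[2-2i].
\]
In particular, $J_i$ vanishes below degree $2i$, and its part of degree $2i$ is free of rank one over $R$. Choose a generator $b_i$ of this part. We may take $b_n=[x]$, and also $b_0=\mu$, because $B^0\cong A^0=R\cdot1$. The $b_i$ generate $B$ over $S$. The element $\theta_ib_{i-1}$ lies in $J_i$ and has degree $2i$, so it equals $c_ib_i$ for some $c_i\in R$. This is \eqref{eq:relations}.

Consider any relation $\sum_if_ib_i=0$ with $f_i\in S$. If its first nonzero coefficient is $f_{i-1}$ with $i\le n$, then reduction modulo $J_i$ shows that $\theta_i$ divides $f_{i-1}$. We can remove this term by subtracting a multiple of the $i$th relation in \eqref{eq:relations}. Repeating this leaves $f_n[x]=0$, which forces $f_n=0$. Hence \eqref{eq:relations} generates all relations.

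Iterating \eqref{eq:relations} gives $\theta_1\cdots\theta_n\,\mu=c_1\cdots c_n[x]$. Multiplying by $\pi$ and using $\pi\mu=d[x]$, we obtain
\[
 d\,\theta_1\cdots\theta_n=c_1\cdots c_n\,\pi\quad\text{in }S.
\]
The product $\theta_1\cdots\theta_n$ is not divisible by $p$, since the $\theta_i$ are primitive. Neither is $\pi$, by Lemma~\ref{lem:sequence}. Therefore $v_p(c_1\cdots c_n)=v_p(d)$.
\end{proof}

\section{Passing to ordinary cohomology}\label{sec:ordinary}

Let $\xi_1,\dots,\xi_r$ be a basis of $\Lambda$, and let $S^+=(\xi_1,\dots,\xi_r)$. We use the following fact from \cite[Section~3]{JW}, which is proved by applying the Gysin sequence $r$ times. If $\mathcal F$ is a $T$-equivariant complex on $X$ and $\xi_1,\dots,\xi_r$ is a regular sequence on $H_T^\bullet(X;\mathcal F)$, then
\begin{equation}\label{eq:forget}
 H^\bullet(X;\mathcal F)\cong H_T^\bullet(X;\mathcal F)/S^+H_T^\bullet(X;\mathcal F).
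\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:presentation}, $B$ is the cokernel of a bidiagonal matrix $S^n\to S^{n+1}$, one of whose maximal minors is the nonzero constant $\pm c_1\cdots c_n$. The matrix is therefore injective over each of the domains $S_{(l)}=S/(\xi_1,\dots,\xi_l)$, $0\le l\le r$, and we have exact sequences
\[
 0\longrightarrow S_{(l)}^{\,n}\longrightarrow S_{(l)}^{\,n+1}\longrightarrow B/(\xi_1,\dots,\xi_l)B\longrightarrow0.
\]
For $l<r$, the snake lemma identifies the kernel of $\xi_{l+1}$ on the right-hand term with the kernel of the matrix over $S_{(l+1)}$, which is zero. So $\xi_1,\dots,\xi_r$ is regular on $B$, and \eqref{eq:forget} for $\mathcal F=\omega_X$ gives
\begin{equation}\label{eq:BM}
 H^{\BM}_{2n-\bullet}(X)\cong B/S^+B\cong R\oplus\bigoplus_{i=1}^n\bigl(R/(c_i)\bigr)[-2i].
\end{equation}
Since $H_0^{\BM}(X)=0$, the coefficient $c_n$ is a unit. The integers $a_i=v_p(c_i)$ therefore satisfy $a_1+\dots+a_{n-1}=v_p(d)$.

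Duality on $U$ gives $H^j(U)\cong H^{\BM}_{2n-j}(U)$. For $j\le2n-2$, removing a point does not change this group, so it is the part of degree $j$ of \eqref{eq:BM}. In the next degree there is an exact sequence
\[
 H_1^{\BM}(X)\longrightarrow H^{2n-1}(U)\longrightarrow H_0^{\BM}(\{x\})\longrightarrow H_0^{\BM}(X).
\]
Both outer terms vanish, so $H^{2n-1}(U)\cong R$. There is no cohomology in higher degrees, as $\dim_\R L=2n-1$. This proves \eqref{eq:groups}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:integral}]
Theorem~\ref{thm:main} describes $H^j(U;\Z)\otimes\Zp$ for every $p$. It therefore gives the rank and all primary components of the finitely generated group $H^j(U;\Z)$. A finite abelian group with cyclic primary components is cyclic, and $\prod_pp^{v_p(d)}=|d|$.
\end{proof}

\section{Application to Schubert varieties}\label{sec:schubert}

We need two standard facts. First, the slice $N$ is an irreducible affine $T$-stable subvariety of $X_w$ with attractive fixed point $x_v$, and $C_v\times N$ is equivariantly isomorphic to an open neighborhood of $x_v$ in $X_w$; see \cite[Section~7]{JW}. Second, $\mathbf G/\mathbf B$ has finitely many one-dimensional $T$-orbits, and the stabilizer of each is the kernel of a root \cite{Carrell}. Since $\mathbf G$ is adjoint, $\Lambda$ is the root lattice and all roots are primitive.

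\begin{proof}[Proof of Theorem~\ref{thm:schubert}]
For $n=0$ we have $U=\varnothing$ and $f_{v,w}=1$. Let $n>0$, and suppose that $U$ is $p$-smooth. Apply Section~\ref{sec:filtration} to $X=N$. The kernel of a root is connected, so \eqref{eq:star} holds. Each $X_s\setminus\{0\}$ is a union of one-dimensional orbits, of which there are finitely many, so $m_s\le1$. By Proposition~\ref{prop:filtration}, $H_T^\bullet(U;\Z)$ has no $p$-torsion. Hence Theorem~\ref{thm:main} applies to $N$.

By the product decomposition, $e_{x_v}X_w$ is $e_{x_v}N=d/\pi$ divided by the product of the tangent weights of $C_v$. These weights are roots, so Gauss's lemma shows that the fraction stays reduced. Thus $f_{v,w}=|d|$, which proves the assertion at $p$. If $U$ is $\Z$-smooth, it is $p$-smooth for all $p$, and multiplying the orders of the primary components gives $f_{v,w}$.
\end{proof}

\end{document}
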